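\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rGamma}{\reflectbox{\(\Gamma\)}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\kernel}{\mathsf{N}}
\newcommand{\range}{\mathsf{R}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
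\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Hodge-Dirac operators without stopping times]{Functional calculus of Hodge-Dirac operators in $L^p$ without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyt\"onen, McIntosh and Portal that a Hodge-Dirac operator with variable coefficients, which Hodge-decomposes $L^p$, has a bounded $H^\infty$ functional calculus if and only if it is R-bisectorial. The R-bounds serve only to construct a Muckenhoupt weight, and the harmonic analysis then takes place in a Hilbert space. There, a least squares problem on each dyadic cube replaces the stopping time and the sectorial decomposition used in the solution of the Kato problem. The proof works at a single exponent and needs no hypothesis on the companion operator $\underline{\Pi}_B$.
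\end{abstract}

\maketitle

\section{Introduction}

The solution of the Kato square root problem \cite{AHLMT} can be viewed as a statement about the functional calculus of a first order system. Axelsson, Keith and McIntosh \cite{AKM} developed this point of view in $L^2$ for Hodge-Dirac operators with accretive coefficients. Hyt\"onen, McIntosh and Portal \cite{HMP1,HMP2} then treated operators $\Pi_B=\Gamma+B_1\rGamma B_2$ in $L^p$, with no accretivity. Their main result \cite[Theorem 3.13]{HMP2} says that, on an open interval of exponents where a Hodge decomposition holds, the $H^\infty$ calculus of $\Pi_B$ is bounded exactly when $\Pi_B$ is R-bisectorial. The interval need not contain $2$. Our purpose is to give a simpler proof.

The original argument has two substantial parts. One is the $T(b)$ argument of \cite{AHLMT,AKM}, in which the values of a matrix function are divided into narrow sectors, a stopping time is run for each sector, and the outcome is iterated. These steps are also present in the streamlined $L^2$ proof of Auscher, Axelsson and McIntosh \cite{AAM}. The other part carries the whole scheme to $L^p$, by means of off-diagonal R-bounds, Bourgain's translation lemma, and a Carleson embedding in $L^p$ which loses in the exponent. Hyt\"onen and McIntosh \cite{HM}, and Auscher and Stahlhut \cite{AS}, obtained versions at a single exponent by extrapolating R-bisectoriality and then applying \cite{HMP2}. Frey, McIntosh and Portal \cite{FMP} gave a different approach through tent spaces, which starts from accretivity in $L^2$.

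We replace both parts. For the first, we optimize over the test functions on each dyadic cube. The optimal value is a quadratic form which is subadditive under subdivision, and the defect in subadditivity dominates the quantity to be estimated. The Carleson condition follows by telescoping (Proposition~\ref{prop:Tb}). This shortens the proof even for $p=2$. The same argument works with an $A_2$ weight at no extra cost, and this disposes of the second part, since an R-bounded family in $L^p$ is uniformly bounded in a suitable weighted $L^2$ space. Finally, we write $\Pi_B$ as a product $aDb$. This class is closed under adjoints, so a single quadratic estimate suffices.

Several ingredients are borrowed. The principal part approximation and the test functions in Section~\ref{sec:L2} are those of \cite{AT,AHLMT,AKM}, in a form close to \cite[Section 3]{AAM}. The passage from quadratic estimates to functional calculus is due to McIntosh \cite{Mc}, and we use the discrete version of \cite[Section 7]{HMP2}. The construction of the weight is Rubio de Francia's \cite[Chapter VI]{GR}; see \cite[Section 2.3]{KLW} for a general form. Weighted $T(b)$ theorems akin to Proposition~\ref{prop:Tb} were proved with two stopping times by Auscher, Ros\'en and Rule \cite{ARR} and by Ros\'en \cite{Ros}. Our proof of it is an instance of Bellman's principle (see \cite{NTV}), suggested by the subadditive energies of homogenization theory \cite{ArKM}. We have not found this proof in the literature.

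The rest of the paper runs as follows. Section~\ref{sec:prelim} lists the definitions and the classical facts that we quote, and Section~\ref{sec:main} states the results. In Section~\ref{sec:factor}, we factorize $\Pi_B$. In Section~\ref{sec:Tb}, we prove the $T(b)$ theorem, and in Section~\ref{sec:L2} the weighted quadratic estimate. In Section~\ref{sec:Lp}, we construct the weight and conclude.

\section{Preliminaries}\label{sec:prelim}

Functions are defined on $\R^n$ and take values in finite-dimensional spaces $\C^N$, with inner product $(\cdot,\cdot)$. We omit the target from the notation $L^p$, where always $1<p<\infty$, and put $\pair{u}{v}=\int(u,v)$. The domain, range and null space of an operator in $L^p$ are $\domain_p$, $\range_p$ and $\kernel_p$.

A first order operator $D=-i\sum_j\hat D_j\partial_j$ with constant matrix coefficients has symbol $\hat D(\xi)=\sum_j\hat D_j\xi_j$ and domain $\{u\in L^p:Du\in L^p\}$. It is closed, and truncation and mollification show that test functions form a core. Its adjoint is the operator of the same kind with symbol $\hat D(\xi)^*$. For $u\in\domain_p(D)$ and a bounded Lipschitz function $\rho$, we have $D(\rho u)=\rho Du-i\hat D(\nabla\rho)u$.

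\subsection{Functional calculus}
Let $S_\theta=\{0\}\cup\{z:\abs{\arg z}\leq\theta\text{ or }\abs{\arg(-z)}\leq\theta\}$. Let $H_0^\infty(S_\theta)$ consist of the bounded functions on $S_\theta$ which are holomorphic in the interior and have power decay at $0$ and $\infty$.

By Khintchine's inequality, a family $\mathscr T\subset\bddlin(L^p)$ is \emph{R-bounded} if and only if
\begin{equation}\label{eq:Rbound}
 \BNorm{\Big(\sum_i\abs{S_iu_i}^2\Big)^{1/2}}{p}\leq C_0\BNorm{\Big(\sum_i\abs{u_i}^2\Big)^{1/2}}{p}
\end{equation}
for all finite choices of $S_i\in\mathscr T$ and $u_i\in L^p$. This property passes to adjoints and to finite unions.

\begin{definition}
Let $0\leq\mu<\pi/2$. A closed operator $T$ in $L^p$ is \emph{bisectorial} (\emph{R-bisectorial}) \emph{with angle $\mu$} if its spectrum lies in $S_\mu$ and the family $\{\lambda(\lambda-T)^{-1}:\lambda\notin S_\theta\}$ is bounded (R-bounded) for each $\theta\in(\mu,\pi/2)$. For such $T$, set
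\begin{equation}\label{eq:Cauchy}
 \psi(T)=\frac1{2\pi i}\int_{\partial S_\theta}\psi(\lambda)(\lambda-T)^{-1}\ud\lambda,
 \qquad\psi\in H_0^\infty(S_\nu),\quad\mu<\theta<\nu<\pi/2.
\end{equation}
We say that $T$ has a \emph{bounded $H^\infty$ calculus with angle $\mu$} if $\|\psi(T)\|\lesssim_\nu\Norm{\psi}{\infty}$ for all these $\nu$ and $\psi$.
\end{definition}

A bisectorial operator in $L^p$ is densely defined, the map $\psi\mapsto\psi(T)$ is multiplicative, and each of the three properties just defined holds for $T$ if and only if it holds for $T^*$; see \cite{Haase} for background. We write $R_t=(I+itT)^{-1}$ for real $t$, and $q_k(z)=2^kz/(1+4^kz^2)$ for $k\in\Z$. Thus
\begin{equation}\label{eq:resolvent}
 itTR_t=I-R_t,\qquad q_k(T)=\tfrac i2(R_s-R_{-s})=sTR_sR_{-s}\quad(s=2^k).
\end{equation}

\begin{remark}\label{rem:KW}
In $L^p$, a bounded $H^\infty$ calculus always implies R-bisectoriality with the same angle. As in \cite{HMP2}, we take this from Kalton and Weis \cite[Theorem 5.3]{KW}: in a closed subspace of $L^p$, an injective sectorial operator with dense range and a bounded $H^\infty$ calculus with angle $\mu$ is R-sectorial with angle $\mu$. Indeed, the spectral projections for the two halves of the bisector give $L^p=\kernel_p(T)\oplus X_+\oplus X_-$. The quoted theorem applies to $\pm T$ on $X_\pm$, while $\lambda(\lambda-T)^{-1}=I$ on $\kernel_p(T)$.
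\end{remark}

\subsection{Weights}
Let $\triangle_k$ be the set of dyadic cubes $Q$ of side $\ell(Q)=2^k$, and $\triangle=\bigcup_k\triangle_k$. We write $\ave{u}_Q$ for the Lebesgue average of $u$ on $Q$, and $M$ for the Hardy--Littlewood maximal operator over all cubes. For a weight $W$, put
\[
 \sigma=W^{-1},\qquad W(F)=\int_FW,\qquad\Norm{u}{W}^2=\int\abs{u}^2W,\qquad[W]=\sup_Q\ave{W}_Q\ave{\sigma}_Q,
\]
the supremum being over all cubes. Then $W\in A_2$ means that $[W]<\infty$. Note that $[\sigma]=[W]$, and that $MW\leq CW$ implies $[W]\leq C$.

Fix a real $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_j\varphi(2^j\xi)^2=1$ for $\xi\neq0$, and let $\Delta_j$ be the Fourier multiplier with symbol $\varphi(2^j\xi)$. The following facts are classical \cite[Chapter 7]{Gra}. They hold for $W\in A_2$, with constants controlled by $n$ and $[W]$.
\begin{itemize}
\item[(W1)] $\Norm{Mu}{W}\lesssim\Norm{u}{W}$. In particular, $W(2Q)\lesssim W(Q)$.
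\item[(W2)] For some $\alpha\in(0,1]$, we have $\sigma(F)\lesssim(\abs{F}/\abs{Q})^{2\alpha}\sigma(Q)$ whenever $F\subseteq Q$.
\item[(W3)] $\sum_j\Norm{\Delta_ju}{W}^2\lesssim\Norm{u}{W}^2$, and $u=\sum_j\Delta_j^2u$ in $L^2(W)$, for $u\in L^p\cap L^2(W)$.
\end{itemize}
The inequality in (W3) is the weighted bound for the Calder\'on--Zygmund operators $\sum_j\pm\Delta_j$, averaged over the signs. The series converges almost everywhere, with partial sums dominated by a multiple of $Mu$.

We also use the dyadic Carleson embedding theorem. If $c_Q\geq0$ and $\sum_{P\in\triangle,\,P\subseteq Q}c_P\leq C\sigma(Q)$ for all $Q\in\triangle$, then
\begin{equation}\label{eq:Carleson}
 \sum_{Q\in\triangle}c_Q\Big(\frac1{\sigma(Q)}\int_Q\abs{h}\sigma\Big)^2\leq4C\int\abs{h}^2\sigma.
\end{equation}
This is Doob's inequality for the measure $\sigma\ud x$, combined with the layer cake formula.

\section{Main results}\label{sec:main}

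\subsection{Hodge-Dirac operators with variable coefficients}
The setting is that of \cite{HMP2}. Let $\Gamma$ and $\rGamma$ be first order operators with constant coefficients in $\bddlin(\C^N)$, such that $\hat\Gamma(\xi)^2=\hat\rGamma(\xi)^2=0$. Assume that the symbol of $\Pi=\Gamma+\rGamma$ satisfies, for some $\kappa>0$, some $\omega<\pi/2$ and all $\xi\in\R^n$,
\begin{gather}
 \kappa\abs{\xi}\abs{e}\leq\abs{\hat\Pi(\xi)e}\quad\text{for all }e\in\range(\hat\Pi(\xi)),\tag{$\Pi$1}\label{Pi1}\\
 \text{the spectrum of $\hat\Pi(\xi)$ lies in $S_\omega$},\tag{$\Pi$2}\label{Pi2}\\
 \kernel(\hat\Pi(\xi))=\kernel(\hat\Gamma(\xi))\cap\kernel(\hat\rGamma(\xi)).\tag{$\Pi$3}\label{Pi3}
\end{gather}

\begin{definition}
Given $B_1,B_2\in L^\infty(\R^n;\bddlin(\C^N))$, let $\rGamma_B=B_1\rGamma B_2$ and $\Pi_B=\Gamma+\rGamma_B$, with
\[
 \domain_p(\rGamma_B)=\{u\in L^p:B_2u\in\domain_p(\rGamma)\},\qquad
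 \domain_p(\Pi_B)=\domain_p(\Gamma)\cap\domain_p(\rGamma_B).
\]
We call $\Pi_B$ a \emph{Hodge-Dirac operator with variable coefficients in $L^p$} if
\begin{gather}
 \rGamma B_2B_1\rGamma=0\quad\text{on Schwartz functions},\tag{B1}\label{B1}\\
 \Norm{u}{p}\lesssim\Norm{B_1u}{p}\ \text{ on }\range_p(\rGamma),\qquad
 \Norm{v}{p'}\lesssim\Norm{B_2^*v}{p'}\ \text{ on }\range_{p'}(\rGamma^*).\tag{B2}\label{B2}
\end{gather}
It \emph{Hodge-decomposes} $L^p$ if there is a topological direct sum
\[
 L^p=\kernel_p(\Pi_B)\oplus\overline{\range_p(\Gamma)}\oplus\overline{\range_p(\rGamma_B)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0\leq\mu<\pi/2$. Let $\Pi_B$ be a Hodge-Dirac operator with variable coefficients in $L^p$ which Hodge-decomposes $L^p$. Then $\Pi_B$ has a bounded $H^\infty$ calculus with angle $\mu$ in $L^p$ if and only if it is R-bisectorial with angle $\mu$ in $L^p$.
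\end{theorem}

Applying this to each $p$ in an interval $(p_1,p_2)$ gives \cite[Theorem 3.13]{HMP2}. The further hypothesis made there, that $\underline{\Pi}_B=\rGamma+B_2\Gamma B_1$ is also a Hodge-Dirac operator with variable coefficients, is not needed. Nor do we use \eqref{Pi2}.

\subsection{Operators of the form $aDb$}
Let $D$ be a first order operator with constant coefficients in $\bddlin(\C^{N'})$. Let $a\in L^\infty(\R^n;\bddlin(\C^{N'},\C^N))$ and $b\in L^\infty(\R^n;\bddlin(\C^N,\C^{N'}))$, and consider
\[
 T=aDb,\qquad\domain_p(T)=\{u\in L^p:bu\in\domain_p(D)\}.
\]

\begin{assumption}
There is a smooth matrix function $m$ on $\R^n\setminus\{0\}$, homogeneous of degree $-1$, such that
\begin{equation}\tag{D}\label{D}
 \hat D(\xi)m(\xi)\hat D(\xi)=\hat D(\xi).
\end{equation}
Moreover,
\begin{equation}\tag{C}\label{C}
 \Norm{u}{p}\lesssim\Norm{au}{p}\ \text{ on }\range_p(D),\qquad
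 \Norm{v}{p'}\lesssim\Norm{b^*v}{p'}\ \text{ on }\range_{p'}(D^*).
\end{equation}
\end{assumption}

Theorem~\ref{thm:main} is deduced from the next result. Both are proved in Section~\ref{sec:Lp}.

\begin{theorem}\label{thm:aDb}
Assume \eqref{D} and \eqref{C}. If $T=aDb$ is R-bisectorial with angle $\mu$ in $L^p$, then it has a bounded $H^\infty$ calculus with angle $\mu$ in $L^p$.
\end{theorem}

\begin{remark}
The cases $a=I$ and $b=I$ are operators of the type studied in \cite{AAM,HM,AS}. We do not address the extension to functions with values in infinite-dimensional Banach spaces, which is indicated in a remark of \cite{HMP2}.
\end{remark}

\section{Factorization of Hodge-Dirac operators}\label{sec:factor}

This section contains all the algebra of the proof. We begin with a reformulation of the second half of \eqref{C}.

\begin{lemma}\label{lem:onto}
The operator $b^*$ is bounded below on $\range_{p'}(D^*)$ if and only if $L^p=bL^p+\kernel_p(D)$. In this case, if $T=aDb$ is densely defined, then $T^*=b^*D^*a^*$, with domain $\{v\in L^{p'}:a^*v\in\domain_{p'}(D^*)\}$.
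\end{lemma}

\begin{proof}
The adjoint of $b:L^p\to L^p/\kernel_p(D)$ is the restriction of $b^*$ to $\kernel_p(D)^\perp=\overline{\range_{p'}(D^*)}$. A bounded operator is onto if and only if its adjoint is bounded below. This proves the equivalence.

Clearly $b^*D^*a^*\subseteq T^*$. Let $v\in\domain_{p'}(T^*)$ and $g\in\domain_p(D)$. By the open mapping theorem, $g-bu\in\kernel_p(D)$ for some $u$ with $\Norm{u}{p}\lesssim\Norm{g}{p}$. Then $u\in\domain_p(T)$ and
$\abs{\pair{Dg}{a^*v}}=\abs{\pair{Tu}{v}}\lesssim\Norm{g}{p}\Norm{T^*v}{p'}$.
Hence $a^*v\in\domain_{p'}(D^*)$.
\end{proof}

\begin{proposition}\label{prop:factor}
Under the hypotheses of Theorem~\ref{thm:main}, we have $\Pi_B=aDb$, where
\[
 a=\begin{pmatrix}I&B_1\end{pmatrix},\qquad
 D=\begin{pmatrix}\Gamma&0\\0&\rGamma\end{pmatrix},\qquad
 b=\begin{pmatrix}I\\B_2\end{pmatrix}
\]
satisfy \eqref{D} and \eqref{C}.
\end{proposition}

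\begin{proof}
The identity $\Pi_B=aDb$, including the domains, holds by definition.

Let $\xi\neq0$ and $A=\hat\Pi(\xi)$. By \eqref{Pi1}, we have $\C^N=\kernel(A)\oplus\range(A)$, and the nonzero eigenvalues of $A$ have modulus at least $\kappa\abs{\xi}$. Let $m_0(\xi)$ equal $A^{-1}$ on $\range(A)$ and $0$ on $\kernel(A)$. This function is homogeneous of degree $-1$. It is smooth, being the integral of $(2\pi i\lambda)^{-1}(\lambda-A)^{-1}$ around the nonzero eigenvalues, on a contour which can be kept fixed locally in $\xi$.

Nilpotence gives $\hat\Gamma A^2=A^2\hat\Gamma=\hat\Gamma A\hat\Gamma$. Thus $\hat\Gamma$ preserves $\kernel(A^2)=\kernel(A)$ and $\range(A^2)=\range(A)$, and commutes with $m_0^2$. Since $m_0=Am_0^2$,
\[
 \hat\Gamma m_0\hat\Gamma=\hat\Gamma A\hat\Gamma m_0^2=\hat\Gamma A^2m_0^2=\hat\Gamma.
\]
The last step holds because $I-A^2m_0^2$ maps into $\kernel(A)$, on which $\hat\Gamma$ vanishes by \eqref{Pi3}. The same applies to $\rGamma$, so \eqref{D} holds with $m=\operatorname{diag}(m_0,m_0)$.

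By \eqref{B2} and Lemma~\ref{lem:onto},
\begin{equation}\label{eq:B2onto}
 L^p=B_2L^p+\kernel_p(\rGamma).
\end{equation}
Hence $\range_p(\rGamma_B)=B_1\range_p(\rGamma)$. For $u_1\in\range_p(\Gamma)$ and $u_2\in\range_p(\rGamma)$, the Hodge decomposition and \eqref{B2} now give
\[
 \Norm{u_1+B_1u_2}{p}\gtrsim\Norm{u_1}{p}+\Norm{B_1u_2}{p}\gtrsim\Norm{u_1}{p}+\Norm{u_2}{p}.
\]
This is the first half of \eqref{C}. It implies $\kernel_p(\Pi_B)=\kernel_p(Db)=\kernel_p(\Gamma)\cap\kernel_p(\rGamma B_2)$. Nilpotence and \eqref{B1}, with the core property of test functions, therefore yield
\[
 \kernel_p(\Pi_B)+\overline{\range_p(\Gamma)}\subseteq\kernel_p(\Gamma),\qquad
 \kernel_p(\Pi_B)+\overline{\range_p(\rGamma_B)}\subseteq\kernel_p(\rGamma B_2).
\]
Let $\mathbb P_1$ and $\mathbb P_2$ be the Hodge projections onto $\overline{\range_p(\Gamma)}$ and $\overline{\range_p(\rGamma_B)}$. Given $g_1,g_2\in L^p$, use \eqref{eq:B2onto} to find $h$ with $\rGamma(B_2h-g_2)=0$, and put $u=\mathbb P_2g_1+\mathbb P_1h$. The two inclusions give $\Gamma(u-g_1)=0$ and $\rGamma B_2(u-h)=0$. Thus $bu-(g_1,g_2)\in\kernel_p(D)$, and Lemma~\ref{lem:onto} gives the second half of \eqref{C}.
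\end{proof}

\section{A $T(b)$ theorem by least squares}\label{sec:Tb}

Let $W\in A_2$, and let $V$ be a finite-dimensional Hilbert space. For each $Q\in\triangle$, let $\gamma_Q$ be a linear map from $V$ into a Hilbert space. Define the energy of a function $f:Q\to V$ by
\[
 E_Q(f)=\int_Q\abs{f}^2W+\sum_{P\in\triangle,\,P\subseteq Q}\|\gamma_P\ave{f}_P\|^2.
\]

\begin{proposition}\label{prop:Tb}
Suppose that, for each $Q\in\triangle$ and each unit vector $e\in V$, there is $f:Q\to V$ with
\begin{equation}\label{eq:test}
 \abs{\ave{f}_Q-e}\leq\tfrac12,\qquad E_Q(f)\leq K\,W(Q).
\end{equation}
Then, for all $u\in L^2(W;V)$,
\[
 \sum_{Q\in\triangle}\|\gamma_Q\ave{u}_Q\|^2\leq64K^2[W]^2(\dim V)\Norm{u}{W}^2.
\]
\end{proposition}

\begin{proof}
We may assume that only finitely many $\gamma_Q$ are nonzero, since discarding the others preserves \eqref{eq:test}. Then $E_Q^{1/2}$ is an equivalent Hilbert norm on $L^2(Q,W;V)$. For $e\in V$, let
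\[
 \Phi_Q(e)=\max_f\Big\{2\re\int_Q(f,e)-E_Q(f)\Big\}\geq0.
\]
The maximum is attained at the Riesz representative $f_Q^e$ of the functional $f\mapsto\int_Q(f,e)$. Hence $G_Qe:=\ave{f_Q^e}_Q$ is linear in $e$, and $\Phi_Q(e)=\abs{Q}(G_Qe,e)$.

Let $\abs{e}=1$. We claim that
\begin{equation}\label{eq:PhiBounds}
 \frac{\sigma(Q)}{4K[W]}\leq\frac{\abs{Q}^2}{4KW(Q)}\leq\Phi_Q(e)\leq\sigma(Q).
\end{equation}
The upper bound comes from $2\abs{f}-\abs{f}^2W\leq\sigma$. For the lower bound, insert $sf$, with $f$ as in \eqref{eq:test} and $s>0$. This gives $\Phi_Q(e)\geq s\abs{Q}-s^2KW(Q)$, and we optimize in $s$.

If $Q'$ runs over the dyadic children of $Q$, then $E_Q(f)=\|\gamma_Q\ave{f}_Q\|^2+\sum_{Q'}E_{Q'}(f)$. The restriction of $f_Q^e$ to $Q'$ is a competitor for $\Phi_{Q'}(e)$, and so
\[
 \|\gamma_QG_Qe\|^2\leq\sum_{Q'}\Phi_{Q'}(e)-\Phi_Q(e).
\]
Sum this inequality over any finite number of generations of subcubes of $Q$. The right side telescopes, and the last generation contributes at most $\sigma(Q)$ by \eqref{eq:PhiBounds}. Therefore
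\begin{equation}\label{eq:telescope}
 \sum_{P\subseteq Q}\|\gamma_PG_Pe\|^2\leq\sigma(Q).
\end{equation}

The lower bound in \eqref{eq:PhiBounds} shows that $\abs{G_Pe}\geq\ave{\sigma}_P/(4K[W])$ for every unit vector $e$. Thus $G_P$ is invertible, and $\ave{\sigma}_P\|\gamma_P\|\leq4K[W]\,\|\gamma_PG_P\|$. Summing \eqref{eq:telescope} over an orthonormal basis of $V$, we get
\[
 \sum_{P\subseteq Q}\ave{\sigma}_P^2\|\gamma_P\|^2\leq16K^2[W]^2(\dim V)\,\sigma(Q).
\]
Now apply \eqref{eq:Carleson} with $c_P=\ave{\sigma}_P^2\|\gamma_P\|^2$ and $h=\abs{u}W$.
\end{proof}

\section{Weighted $L^2$ theory}\label{sec:L2}

Throughout this section, $T=aDb$ is bisectorial in $L^p$, the operator $D$ satisfies \eqref{D}, and $W\in A_2$. We write $X=L^p\cap L^2(W)$, and assume that, for all real $t\neq0$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
 \Norm{R_tu}{W}+\Norm{tDbR_tu}{W}&\leq C\Norm{u}{W},&&u\in X,\\
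 \Norm{tR_taDv}{W}&\leq C\Norm{v}{W},&&v\in X\cap\domain_p(D).
\end{aligned}
\end{equation}
Implicit constants depend on $W$ only through $C$ and $[W]$.

\begin{proposition}\label{prop:QE}
For all $u\in X$, we have $\sum_{k\in\Z}\Norm{q_k(T)u}{W}^2\lesssim\Norm{u}{W}^2$.
\end{proposition}

We prove this at the end of the section. Put $\Theta_k=q_k(T)a$. By \eqref{eq:resolvent},
\[
 q_k(T)R_t=-i(s/t)R_sR_{-s}(I-R_t)\qquad(s=2^k,\ t>0).
\]
So \eqref{eq:resolvent} and \eqref{eq:hyp} give, for $u,v$ as above and $t>0$,
\begin{equation}\label{eq:basic}
 \Norm{\Theta_ku}{W}\lesssim\Norm{u}{W},\qquad
 \Norm{\Theta_kDv}{W}\lesssim2^{-k}\Norm{v}{W},\qquad
 \Norm{q_k(T)R_tu}{W}\lesssim\frac{2^k}{t}\Norm{u}{W}.
\end{equation}
We need two more elementary estimates.

\begin{lemma}\label{lem:local}
Let $\rho_Q(x)=\exp(-\delta\dist(x,Q)/\ell(Q))$, with $\delta>0$ fixed small enough. Then
\[
 \Norm{1_Q\Theta_ku}{W}\lesssim\Norm{\rho_Qu}{W},\qquad Q\in\triangle_k,\quad u\in X.
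\]
\end{lemma}

\begin{proof}
Let $t=\pm2^k$ and $g=R_tau\in X$. The product rule gives $\rho_Qg\in\domain_p(T)$ and
\[
 (I+itT)(\rho_Qg)=\rho_Qau+ta\hat D(\nabla\rho_Q)bg.
\]
Since $\abs{t\nabla\rho_Q}\leq\delta\rho_Q$, we obtain $\Norm{\rho_Qg}{W}\lesssim\Norm{\rho_Qu}{W}+\delta\Norm{\rho_Qg}{W}$. The last term is finite and can be absorbed. Conclude by \eqref{eq:resolvent}, noting that $\rho_Q=1$ on $Q$.
\end{proof}

\begin{lemma}\label{lem:mean}
For $g\in\domain_p(D)$, $Q\in\triangle$ and $0<\varepsilon\leq1$,
\[
 W(Q)^{1/2}\abs{\ave{Dg}_Q}\lesssim\frac{\Norm{1_Qg}{W}}{\varepsilon\ell(Q)}+\varepsilon^\alpha\Norm{1_QDg}{W}.
\]
\end{lemma}

\begin{proof}
Take a smooth $\eta$ supported inside $Q$, with $0\leq\eta\leq1$ and $\abs{\nabla\eta}\lesssim(\varepsilon\ell(Q))^{-1}$, such that $F=Q\cap\{\eta\neq1\}$ has measure at most $\varepsilon\abs{Q}$. Integrating by parts in $\int\eta Dg$, we find
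\[
 \Big|\int_QDg\Big|\lesssim\frac1{\varepsilon\ell(Q)}\int_Q\abs{g}+\int_F\abs{Dg}
 \leq\frac{\sigma(Q)^{1/2}}{\varepsilon\ell(Q)}\Norm{1_Qg}{W}+\sigma(F)^{1/2}\Norm{1_QDg}{W}.
\]
Now use (W2) and $W(Q)\sigma(Q)\lesssim\abs{Q}^2$.
\end{proof}

By Lemma~\ref{lem:local} and density, $1_Q\Theta_k$ extends to a bounded operator from $L^2(\rho_Q^2W)$ to $L^2(W)$ when $Q\in\triangle_k$. The first space contains the constants, because $\rho_Q\lesssim M1_Q$ and (W1) give $\Norm{\rho_Q}{W}^2\lesssim W(Q)$. We can thus define the \emph{principal part}
\[
 \gamma_Qe=1_Q\Theta_ke\quad(e\in\C^{N'}),\qquad\text{which satisfies}\quad
 \Norm{\gamma_Qe}{W}\lesssim W(Q)^{1/2}\abs{e},
\]
and the error
\[
 \Lambda_ku=\Theta_ku-\sum_{Q\in\triangle_k}\gamma_Q\ave{u}_Q
 =\sum_{Q\in\triangle_k}1_Q\Theta_k(u-\ave{u}_Q).
\]
By \eqref{eq:basic} and (W1), we have $\Norm{\Lambda_ku}{W}\lesssim\Norm{u}{W}$ on $X$.

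\begin{lemma}\label{lem:principal}
For $u\in X\cap\range_p(D)$, we have $\sum_k\Norm{\Lambda_ku}{W}^2\lesssim\Norm{u}{W}^2$.
\end{lemma}

\begin{proof}
Let $u_j=\Delta_ju$ and $g_j=\Delta_ju_j$, so that $u=\sum_jg_j$ in $L^2(W)$. By (W3) and Young's inequality for sequences, it is enough to prove
\begin{equation}\label{eq:Schur}
 \Norm{\Lambda_kg_j}{W}\lesssim2^{-\alpha\abs{j-k}/2}\Norm{u_j}{W}.
\end{equation}

Suppose that $j\geq k$. As $\Delta_j$ is convolution with a Schwartz function at scale $2^j$,
\[
 \abs{\nabla g_j(z)}\lesssim2^{-j}(1+2^{-j}\abs{x-z})^{n+1}Mu_j(x),\qquad x,z\in\R^n.
\]
For $Q\in\triangle_k$, put $d_Q(x)=1+2^{-k}\dist(x,Q)$. Integrating along the segments from $x$ to the points of $Q$, we get $\abs{g_j-\ave{g_j}_Q}\lesssim2^{k-j}d_Q^{n+2}Mu_j$ on $\R^n$. Hence, by Lemma~\ref{lem:local},
\[
 \Norm{\Lambda_kg_j}{W}^2\lesssim4^{k-j}\int\Big(\sum_{Q\in\triangle_k}\rho_Q^2d_Q^{2n+4}\Big)(Mu_j)^2W
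 \lesssim4^{k-j}\Norm{u_j}{W}^2,
\]
since the sum in parentheses is bounded.

Suppose that $j<k$. Let $v_j$ be obtained from $u_j$ by the Fourier multiplier $m(\xi)\varphi(2^j\xi)=2^j(m\varphi)(2^j\xi)$. Since $u\in\range_p(D)$, condition \eqref{D} gives $g_j=Dv_j$. Also $\abs{v_j}\lesssim2^jMu_j$ and $\abs{g_j}\lesssim Mu_j$. By \eqref{eq:basic} and Lemma~\ref{lem:mean},
\[
 \Norm{\Lambda_kg_j}{W}\lesssim\Norm{\Theta_kDv_j}{W}+\Big(\sum_{Q\in\triangle_k}W(Q)\abs{\ave{Dv_j}_Q}^2\Big)^{1/2}
 \lesssim(\varepsilon^{-1}2^{j-k}+\varepsilon^\alpha)\Norm{u_j}{W}.
\]
The choice $\varepsilon=2^{(j-k)/2}$ gives \eqref{eq:Schur}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:QE}]
Every function in $\range_p(D)$ takes its values in $V=\range(\hat D_1)+\dots+\range(\hat D_n)$. We check \eqref{eq:test} for the restrictions of the maps $\gamma_Q$ to $V$.

Fix $Q\in\triangle$ and a unit vector $e\in V$. There is an affine function $L$, vanishing at the centre of $Q$, with $DL=e$ and $\abs{\nabla L}\lesssim1$. Let $h=D(\eta L)$, where $\eta\in C_c^\infty(2Q)$ equals $1$ near $Q$ and $\abs{\nabla\eta}\lesssim1/\ell(Q)$. Then $h=e$ on $Q$ and $\Norm{h}{W}^2\lesssim W(Q)$. For $0<\varepsilon\leq1$, put
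\[
 t=\varepsilon^2\ell(Q),\qquad g=itbR_tah,\qquad f=h-Dg\in\range_p(D).
\]
By \eqref{eq:hyp},
\[
 t^{-1}\Norm{g}{W}+\Norm{Dg}{W}+\Norm{f}{W}\lesssim W(Q)^{1/2}.
\]
Lemma~\ref{lem:mean} then gives $\abs{\ave{f}_Q-e}=\abs{\ave{Dg}_Q}\lesssim\varepsilon+\varepsilon^\alpha$. We fix $\varepsilon$, independently of $Q$ and $e$, so that $\abs{\ave{f}_Q-e}\leq\frac12$.

Next, $af=ah-itTR_tah=R_tah$, so \eqref{eq:basic} gives $\Norm{\Theta_kf}{W}\lesssim(2^k/t)W(Q)^{1/2}$. Together with Lemma~\ref{lem:principal}, this yields
\[
 E_Q(f)\leq\Norm{f}{W}^2+\sum_{2^k\leq\ell(Q)}\Norm{\Theta_kf-\Lambda_kf}{W}^2\lesssim W(Q).
\]
Thus Proposition~\ref{prop:Tb} applies. Combining it with Lemma~\ref{lem:principal}, we obtain
\[
 \sum_k\Norm{q_k(T)af}{W}^2\lesssim\Norm{f}{W}^2\qquad\text{for all }f\in X\cap\range_p(D).
\]

Finally, given $u\in X$ and any $t>0$, use this for $f=itDbR_tu$. Here $af=u-R_tu$ and $\Norm{f}{W}\lesssim\Norm{u}{W}$. As $t\to\infty$, we have $\Norm{q_k(T)R_tu}{W}\to0$ for each $k$ by \eqref{eq:basic}. Fatou's lemma completes the proof.
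\end{proof}

\section{Functional calculus in $L^p$}\label{sec:Lp}

It remains to produce a weight for which \eqref{eq:hyp} holds. We include the proof of the required form of Rubio de Francia's theorem.

\begin{lemma}\label{lem:weight}
Let $2\leq p<\infty$, and let $\mathscr T\subset\bddlin(L^p)$ be R-bounded. There is $C<\infty$ such that, for every $g\in L^p$, some weight $W$ with $[W]\leq C$ satisfies
\[
 \Norm{g}{p}\leq\Norm{g}{W},\qquad\Norm{u}{W}\leq\sqrt2\Norm{u}{p},\qquad
 \Norm{Su}{W}\leq C\Norm{u}{W}\qquad(u\in L^p,\ S\in\mathscr T).
\]
\end{lemma}

\begin{proof}
For $p=2$, take $W=1$. Otherwise let $r=(p/2)'\in(1,\infty)$, and let $C_0>0$ be as in \eqref{eq:Rbound}. We claim that for each $0\leq w\in L^r$ there is $\tilde w\geq0$ with $\Norm{\tilde w}{r}\leq\Norm{w}{r}$ and
\begin{equation}\label{eq:twoWeights}
 \int\abs{Su}^2w\leq C_0^2\int\abs{u}^2\tilde w\qquad(u\in L^p,\ S\in\mathscr T).
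\end{equation}
Normalize $\Norm{w}{r}=1$. Consider the finite sums $\sum_i\abs{u_i}^2$ such that $\sum_i\int\abs{S_iu_i}^2w\geq C_0^2$ for some $S_i\in\mathscr T$. They form a convex subset of real $L^{p/2}$, which misses the open unit ball by \eqref{eq:Rbound} and H\"older's inequality. The Hahn--Banach theorem provides $\tilde w$ with $\Norm{\tilde w}{r}\leq1$ and $\int h\tilde w\geq1$ for all $h$ in this set. We may replace $\tilde w$ by $\abs{\tilde w}$, and \eqref{eq:twoWeights} follows by homogeneity in $u$.

Choose $w_0\geq0$ with $\Norm{w_0}{r}=1$ and $\int\abs{g}^2w_0=\Norm{g}{p}^2$. With $C_r$ the norm of $M$ on $L^r$, define
\[
 w_{i+1}=\tilde w_i+C_r^{-1}Mw_i,\qquad W=\sum_{i\geq0}4^{-i}w_i.
\]
Then $\Norm{w_i}{r}\leq2^i$, so that $\Norm{W}{r}\leq2$. Also $W\geq w_0$ and $MW\leq4C_rW$; in particular, $W>0$ almost everywhere and $[W]\leq4C_r$. Summing \eqref{eq:twoWeights} over the $w_i$ gives $\Norm{Su}{W}^2\leq4C_0^2\Norm{u}{W}^2$.
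\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aDb}]
By Lemma~\ref{lem:onto}, $T^*=b^*D^*a^*$. This operator satisfies the hypotheses of the theorem in $L^{p'}$, so we may assume that $p\geq2$. Fix $\mu<\theta<\nu<\pi/2$.

For real $t\neq0$, let $U_t=tDbR_t$ and $Y_t=(tD^*a^*R_t^*)^*$. Every linear combination of functions $U_{t_i}u_i$ lies in $\range_p(D)$, and $aU_t=-i(I-R_t)$. Applying \eqref{C} to sums with random signs shows that $\{U_t\}$ is R-bounded. The same argument for $T^*$ shows that $\{Y_t^*\}$, and hence $\{Y_t\}$, is R-bounded. By duality,
\begin{equation}\label{eq:UY}
 Y_tv=tR_taDv\quad(v\in\domain_p(D)),\qquad U_t^*v=tR_t^*b^*D^*v\quad(v\in\domain_{p'}(D^*)).
\end{equation}
Let $\mathscr T$ consist of all $R_t$, $U_t$, $Y_t$, and all $\lambda(\lambda-T)^{-1}$ with $\lambda\in\partial S_\theta\setminus\{0\}$. After adding zero components, these operators act on a common space, and they form an R-bounded family.

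Fix $\psi\in H_0^\infty(S_\nu)$ and $u\in L^p$. Let $W$ be given by Lemma~\ref{lem:weight} for $g=\psi(T)u$. The constants below do not depend on $\psi$ or $u$. The operators in $\mathscr T$ are uniformly bounded for $\Norm{\cdot}{W}$, so their adjoints are uniformly bounded for $\Norm{\cdot}{\sigma}$. In view of \eqref{eq:UY} and $(I+itT^*)^{-1}=R_{-t}^*$, condition \eqref{eq:hyp} holds both for $(T,W)$ and for $(T^*,\sigma)$. Proposition~\ref{prop:QE} gives
\begin{equation}\label{eq:twoQE}
 \sum_j\Norm{q_j(T)u}{W}^2\lesssim\Norm{u}{W}^2,\qquad
 \sum_k\Norm{q_k(T)^*v}{\sigma}^2\lesssim\Norm{v}{\sigma}^2
\end{equation}
for every bounded $v$ with compact support.

On $S_\nu$ we have $\abs{q_k(z)}\lesssim\min(\abs{2^kz},\abs{2^kz}^{-1})$. Estimating the integral \eqref{eq:Cauchy} by the weighted resolvent bounds, we get
\begin{equation}\label{eq:almostOrth}
 \Norm{(q_{k+1}\psi q_{j+1})(T)h}{W}\lesssim(1+\abs{j-k})2^{-\abs{j-k}}\Norm{\psi}{\infty}\Norm{h}{W},\qquad h\in L^p.
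\end{equation}
Since $\frac32q_k(z)q_{k+1}(z)=(1+4^kz^2)^{-1}-(1+4^{k+1}z^2)^{-1}$, the sums $\chi_J=\frac32\sum_{\abs{k}\leq J}q_kq_{k+1}$ are uniformly bounded on $S_\nu$ and tend to $1$ away from the origin. By dominated convergence in \eqref{eq:Cauchy}, $(\chi_J^2\psi)(T)\to\psi(T)$ in $\bddlin(L^p)$. Therefore
\[
 \abs{\pair{\psi(T)u}{v}}\leq\frac94\sum_{j,k}\abs{\pair{(q_{k+1}\psi q_{j+1})(T)q_j(T)u}{q_k(T)^*v}}
 \lesssim\Norm{\psi}{\infty}\Norm{u}{W}\Norm{v}{\sigma},
\]
by \eqref{eq:almostOrth}, the Cauchy--Schwarz inequality and \eqref{eq:twoQE}. Taking the supremum over $v$ and recalling the choice of $W$, we conclude that
\[
 \Norm{\psi(T)u}{p}\leq\Norm{\psi(T)u}{W}\lesssim\Norm{\psi}{\infty}\Norm{u}{W}\lesssim\Norm{\psi}{\infty}\Norm{u}{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Pi_B$ is R-bisectorial with angle $\mu$, apply Proposition~\ref{prop:factor} and Theorem~\ref{thm:aDb}. The converse is Remark~\ref{rem:KW}.
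\end{proof}

\end{document}
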